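\documentclass{llncs}
\usepackage{amssymb,amsmath}
\newtheorem{observation}{Observation}
\newcommand{\ee}{{\rm e}}
\newcommand{\tr}{{\rm tr}}

\begin{document}

\title{Minimal Connected Vertex Covers\\ and Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\pagestyle{plain}
\maketitle

\begin{abstract}
We prove that a graph on $n$ vertices has at most $1.6^n$ minimal connected vertex covers, and that these can be listed in time $O^*(1.6^n)$ and polynomial space. We also construct graphs with at least $1.5782^n$ such covers for all large $n$. Golovach, Heggernes and Kratsch had placed the maximum between $3^{(n-1)/3}$ and $1.8668^n$, and the best later bounds known to us have bases of about $1.5198$ and $1.7076$. Both new bounds come from counting spanning trees. For graphs in which no two vertices of degree at least $3$ are adjacent, a class that contains our construction, we lower the upper bound to $1.58^n$.
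\end{abstract}

\section{Introduction}

Moon and Moser~\cite{MM} showed that an $n$-vertex graph has at most $3^{n/3}$ minimal vertex covers, and disjoint triangles attain this bound. Golovach, Heggernes and Kratsch~\cite{GHK} asked what happens when the cover has to be connected. They proved that there are at most $1.8668^n$ minimal connected vertex covers, enumerated them in time $O(1.8668^n)$, and gave graphs with $3^{(n-1)/3}\approx 1.4422^n$ of them. Their upper bound is still the one quoted in recent work~\cite{Gaspers}. As we recall them, two master's theses improved these results: Ryland~\cite{Ryland} raised the lower bound to $\Omega(1.51978^n)$, and Wingsternes~\cite{Wingsternes} lowered the upper bound to $O(1.7076^n)$. We were unable to consult the theses, and none of our proofs depends on them. In a different direction, Kobayashi et al.~\cite{KKMMO} enumerate minimal connected vertex covers in time quasi-polynomial in $n$ and the size of the output.

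We show that every graph has at most $1.6^n$ minimal connected vertex covers, and we enumerate them in time $O^*(1.6^n)$. This is also below the bound $1.6181^n$ obtained in~\cite{GHK} for graphs of chordality at most $5$. Our lower bound is $1.5782^n$, so the two bases now differ by less than $1.4\%$. For graphs without adjacent vertices of degree at least $3$, the maximum lies between $1.5782^n$ and $1.58^n$. We do not determine the exact base, either in general or for this class. Finally, we answer the closing question of~\cite{GHK}: a graph with polynomially many minimal vertex covers cannot have exponentially many minimal connected ones.

As in~\cite{GHK}, we first branch on vertices and then connect the components of the selected set. The main difference lies in the second stage. We branch until the remaining choices are the spanning trees of a multigraph, and we bound their number through a determinant. For this we adapt an inequality of Csikv\'ari and Szegedy~\cite{CS}, who used it to reprove McKay's bound~\cite{McKay} on the number of spanning trees of a regular graph. The resulting estimate charges each component of the selected set less than an undecided vertex, and less still if the component has few undecided neighbors. These charges serve as the measure in a Measure and Conquer analysis~\cite{FK} of the first stage. All numerical inequalities are listed and can be checked with a calculator.

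\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. Multigraphs may have parallel edges but no loops. We write $n=|V(G)|$, $N(v)$ for the neighborhood of $v$, and $G[U]$ for the subgraph induced by $U$. The $O^*$-notation hides factors polynomial in $n$. For a multigraph $M$ with positive edge weights $c_f$, let $\tau(M,c)=\sum_T\prod_{f\in T}c_f$, where $T$ runs over the spanning trees of $M$. We write $\tau(M)$ if all weights are $1$.

A \emph{connected vertex cover} of $G$ is a set $U$ that meets every edge and induces a connected graph. It is \emph{minimal} if no proper subset is a connected vertex cover. Isolated vertices can be deleted, a graph with edges in two components has no connected vertex cover, and our upper bounds are trivial for $n\le2$. We therefore assume that $G$ is connected and $n\geq3$. Then every superset of a connected vertex cover is again one. So $U$ is minimal exactly when no single vertex can be removed from it, which can be tested in polynomial time.

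Our lower bound rests on the following result; see also~\cite{Lyons}.

\begin{theorem}[\cite{McKay}]\label{thm:mckay}
Let $d\geq 3$, and let $H_1,H_2,\ldots$ be connected $d$-regular graphs whose girths tend to infinity. Then
$$\lim_{i\to\infty}\tau(H_i)^{1/|V(H_i)|}=\frac{(d-1)^{d-1}}{(d^2-2d)^{d/2-1}}.$$
\end{theorem}

Such sequences exist for every $d\geq3$~\cite{ES}.

\begin{proposition}\label{prop:lower}
For every sufficiently large $n$, there is an $n$-vertex graph that has at least $1.5782^n$ minimal connected vertex covers and in which no two vertices of degree at least $3$ are adjacent.
\end{proposition}

\begin{proof}
Let $H$ be a connected $10$-regular graph with $q$ vertices and $5q$ edges. Subdivide every edge twice to obtain a graph $H'$ with $11q$ vertices. Given a spanning tree $T$ of $H$, form a set $U$ from
\begin{itemize}
\item all vertices of $H$,
\item both subdivision vertices of every edge of $T$, and
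\item one of the two subdivision vertices of every other edge.
\end{itemize}
This gives $2^{4q+1}\tau(H)$ different sets. Each is a vertex cover that induces a tree. An inner vertex of that tree is needed for connectivity. A leaf has degree at least $2$ in $H'$, so it has a neighbor outside $U$ and is needed for covering. Hence $U$ is a minimal connected vertex cover.

We have $(2^4\cdot 9^9/80^4)^{1/11}>1.57825$. By Theorem~\ref{thm:mckay}, we can fix $H$ with $2^{4q+1}\tau(H)\geq1.57825^{11q}$. Now take $\lfloor n/(11q)\rfloor$ copies of $H'$, identify one vertex of degree $10$ from each copy, and attach pendant vertices to the identified vertex until there are $n$ vertices. Choose one set $U$ in each copy. By the same argument, their union is a minimal connected vertex cover. There are at least $1.57825^{n-11q}$ such unions, which exceeds $1.5782^n$ for large $n$.\qed
\end{proof}

We now set up the branching. An \emph{instance} is a pair $(S,F)$ of disjoint vertex sets such that every vertex outside $S\cup F$ has all its neighbors in $S$. The vertices of $S$ are \emph{selected} and those of $F$ are \emph{free}. A \emph{solution} is a minimal connected vertex cover $U$ of $G$ with $S\subseteq U\subseteq S\cup F$. To \emph{select} a free vertex $v$ is to move it to $S$. To \emph{discard} $v$ is to delete it from $F$ and select all its free neighbors. Both operations produce instances, and each solution survives exactly one of them.

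The components of $G[S]$ are called \emph{pieces}. The \emph{degree} $d(K)$ of a piece $K$ is the number of free vertices adjacent to it. For a free vertex $v$, let $d_F(v)=|N(v)\cap F|$ be its \emph{free degree}, and let $p(v)$ be the number of pieces adjacent to it.

A \emph{weight system} consists of numbers $\alpha\geq3/2$, $B$ and $b_0,b_1,\ldots$ such that
\begin{itemize}
\item[(A)] $1=b_0=b_1\leq b_2\leq\cdots\leq B$, and $b_{d+1}/b_d$ is non-increasing for $d\geq1$.
\end{itemize}
For any two disjoint vertex sets $S$ and $F$, we define the \emph{potential}
$$\Phi(S,F)=\alpha^{|F|}\prod_{K}b_{d(K)},$$
where $K$ runs over the pieces. Note that $\Phi\geq1$ and $\Phi(\emptyset,V(G))=\alpha^n$.

\begin{lemma}\label{lem:moves}
Let $S$ and $F$ be disjoint, and let $v\in F$.
\begin{itemize}
\item[a)] Deleting $v$ from $F$ multiplies $\Phi$ by $\alpha^{-1}\prod_K b_{d(K)-1}/b_{d(K)}\leq\alpha^{-1}$, where $K$ runs over the pieces adjacent to $v$.
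\item[b)] Selecting $v$ multiplies $\Phi$ by at most $\alpha^{-1}b_{d_F(v)}$.
\item[c)] Selecting all vertices of a non-empty connected set $C\subseteq F$ multiplies $\Phi$ by at most $\alpha^{-|C|}B/\prod_Kb_{d(K)}\leq\alpha^{-|C|}B$, where $K$ runs over the pieces adjacent to $C$.
\end{itemize}
\end{lemma}

\begin{proof}
Part a) is immediate. In b) and c), the newly selected vertices and the adjacent pieces merge into one piece, and all other pieces keep their degrees. This gives c). In b), the new piece has degree at most $d_F(v)+\sum_K(d(K)-1)$. By (A), $b_{k+j}\leq b_kb_{j+1}$ for all $k,j\geq0$. Hence the new piece has weight at most $b_{d_F(v)}\prod_Kb_{d(K)}$.\qed
\end{proof}

A \emph{step} replaces an instance by one or more instances, each obtained by selecting or discarding at least one vertex. The \emph{cost} of a branch is the factor by which it multiplies $\Phi$. It may be computed by carrying out the deletions and selections in any order. A step is \emph{safe} if every solution survives in exactly one branch and the costs sum to at most~$1$.

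\begin{observation}\label{obs:tree}
Suppose that an algorithm applies safe steps, each in polynomial time. Suppose also that every instance on which it stops branching has at most $\Phi$ solutions, and that it lists them in time $O^*(\Phi)$ and polynomial space. Then the initial instance $(S,F)$ has at most $\Phi(S,F)$ solutions, and the algorithm lists them in time $O^*(\Phi(S,F))$ and polynomial space.
\end{observation}

\begin{proof}
The search tree has depth at most $n$. The potentials of its leaves are at least $1$ and sum to at most $\Phi(S,F)$.\qed
\end{proof}

\section{Spanning trees and sparse instances}\label{sec:sparse}

An instance is \emph{sparse} if every free vertex has at most one free neighbor. In this section we solve sparse instances by reducing them to spanning trees.

The first lemma is a variant of a theorem of Csikv\'ari and Szegedy~\cite{CS}, who prove the case in which one common value is prescribed on the edges of a graph. We include a proof of the form that we need.

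\begin{lemma}\label{lem:matrix}
Let $V$ be a finite set, and let $s_{uv}\in[0,1)$ for every unordered pair of distinct $u,v\in V$. There is a positive definite $V\times V$ matrix $X$ with unit diagonal such that $X_{uv}\geq s_{uv}$ for all pairs and $\det X\geq\prod_{\{u,v\}}(1-s_{uv}^2)$.
\end{lemma}

\begin{proof}
For $\lambda\in[0,1]$, consider the positive semidefinite matrices with unit diagonal and $X_{uv}\geq\lambda s_{uv}$ for all pairs. They form a compact set. This set contains a positive definite matrix, namely the one whose off-diagonal entries all equal $\max s_{uv}$. Let $X^\lambda$ maximize the determinant over the set, and put $\psi(\lambda)=\ln\det X^\lambda$. The identity matrix shows that $\psi(0)\geq0$.

Fix $\lambda$, and let $X=X^\lambda$ and $Y=X^{-1}$. If $X_{uv}$ and $X_{vu}$ are increased together, then $\ln\det X$ has derivative $2Y_{uv}$. By optimality, $Y_{uv}\leq0$ for all $u\neq v$, and $Y_{uv}=0$ unless $X_{uv}=\lambda s_{uv}$. Suppose that $X_{uv}=\lambda s_{uv}$, and let $P=\{u,v\}$ and $R=V\setminus P$. The Schur complement formula gives
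$$(X_{PP})^{-1}=Y_{PP}-Y_{PR}(Y_{RR})^{-1}Y_{RP}.$$
The matrix $Y_{RR}$ is positive definite with non-positive off-diagonal entries, so its inverse is entrywise non-negative. The subtracted matrix is therefore entrywise non-negative as well. Comparing off-diagonal entries, we get
$$-Y_{uv}\leq\frac{\lambda s_{uv}}{1-\lambda^2s_{uv}^2}.$$
Since $\ln\det$ is concave, it follows for $0\leq\mu<\lambda$ that
$$\psi(\mu)-\psi(\lambda)\leq 2\sum_{\{u,v\}}Y_{uv}(X^\mu_{uv}-X_{uv})\leq(\lambda-\mu)\sum_{\{u,v\}}\frac{2\lambda s_{uv}^2}{1-\lambda^2s_{uv}^2}.$$
Sum this over a partition of $[0,1]$ and let the mesh tend to $0$. The result is $\psi(0)-\psi(1)\leq-\sum\ln(1-s_{uv}^2)$, so $X^1$ is the required matrix.\qed
\end{proof}

\begin{lemma}\label{lem:trees}
Let $M$ be a multigraph with positive edge weights $c_f$, and let $r\in V(M)$. Choose $s_f\in[0,1)$ for every edge $f$ and $z_v>0$ for every vertex $v$. Then
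$$\tau(M,c)\leq\prod_{v\neq r}\frac1{\ee z_v}\ \prod_{f=uv}\frac{\exp\bigl(c_f(z_u+z_v-2s_f\sqrt{z_uz_v})\bigr)}{1-s_f^2}.$$
\end{lemma}

\begin{proof}
Let $Q$ be the weighted Laplacian of $M$ with $1/z_r$ added to the entry $(r,r)$. By the matrix-tree theorem, $\det Q=\tau(M,c)/z_r$. Let $s_{uv}$ be the largest $s_f$ over the edges joining $u$ and $v$, or $0$ if there is no such edge. Take $X$ from Lemma~\ref{lem:matrix} and put $W_{uv}=X_{uv}\sqrt{z_uz_v}$. Then
$$\det W\geq\prod_vz_v\prod_f(1-s_f^2),\qquad \tr(QW)\leq1+\sum_{f=uv}c_f(z_u+z_v-2s_f\sqrt{z_uz_v}).$$
Both $Q$ and $W$ are positive semidefinite, so the eigenvalues of $QW$ are real and non-negative. Applying $\xi\leq\ee^{\xi-1}$ to each of them gives $\det Q\det W\leq\exp(\tr(QW)-|V(M)|)$, and the claim follows.\qed
\end{proof}

Given $\alpha$, define $h(z)=\max\{h_1(z),h_2(z)\}$ for $z>0$, where
$$h_1(z)=z-\frac{1+\ln3z}{10}-\frac12\ln\frac{91\alpha}{100},\qquad h_2(z)=\frac z2-\frac{1+\ln4z}{64}-\frac12\ln\frac{63\alpha^2}{128}.$$
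We call a weight system \emph{admissible} if it satisfies two further conditions.
\begin{itemize}
\item[(B)] $\alpha^{-1}+\alpha^{-2}/b_2\leq1$, \ $\alpha^{-1}B/b_3^2+\alpha^{-2}\leq1$, and $b_{d-1}^3+B\leq\alpha b_d^3$ for all $d\geq3$.
\item[(C)] There is a $z>0$ with $h(z)\leq0$. Moreover, for every $d\geq1$ there is a $z>0$ with $\ee^{d\,h(z)}/(\ee z)\leq b_d$.
\end{itemize}

\begin{lemma}\label{lem:sparse}
For an admissible weight system, a sparse instance $(S,F)$ has at most $\Phi(S,F)$ solutions. They can be listed in time $O^*(\Phi(S,F))$ and polynomial space.
\end{lemma}

\begin{proof}
First note that $S\neq\emptyset$. Otherwise $F=V(G)$, and a connected graph on at least three vertices has a vertex of degree at least $2$. Note also that all neighbors of a free vertex lie in $S\cup F$. The algorithm below executes the first step that applies and recurses on the resulting instances, which are again sparse.

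\medskip\noindent$\textsc{Sparse}(S,F)$
\begin{enumerate}
\item If a free vertex $v$ has $d_F(v)=0$ and $p(v)=1$, then discard $v$.
\item If $u,v$ are adjacent free vertices and $p(u)=0$, then select $v$.
\item If $u,v$ are adjacent free vertices with $p(u)=p(v)=1$ that are adjacent to the same piece, then branch: discard $u$, or discard $v$.
\item Suppose that a free vertex $v$ with $p(v)+d_F(v)\geq3$ is adjacent to a piece $K$ with $d(K)\leq2$. If $d(K)=1$, then select $v$. Otherwise let $v'$ be the other free vertex adjacent to $K$ and branch: select $v$, or discard $v$ and select $v'$ if it is still free.
\item If a free vertex $v$ has $p(v)+d_F(v)\geq3$, then branch: select $v$, or discard $v$.
\item List the solutions by means of spanning trees, as described below.
\end{enumerate}

We check that Steps 1--5 are safe. By Lemma~\ref{lem:moves}, every single deletion or selection in a sparse instance costs at most $\alpha^{-1}$.

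In Step~1, all neighbors of $v$ lie in one piece, so no solution contains $v$. In Step~2, $v$ is the only neighbor of $u$. A solution without $v$ would contain $u$ and $S$ and would be disconnected. In Step~3, a solution cannot contain both $u$ and $v$, because $u$ could then be removed. So it omits exactly one of them, and the costs sum to at most $2\alpha^{-2}<1$.

In Step~4 we have $p(v)\geq2$, so every solution contains a free vertex adjacent to $K$. This settles the case $d(K)=1$. If $d(K)=2$, then deleting $v$ costs at most $\alpha^{-1}/b_2$, and the second branch also selects $v'$. The costs sum to at most $\alpha^{-1}+\alpha^{-2}/b_2\leq1$.

In Step~5, all pieces adjacent to $v$ have degree at least $3$. If $d_F(v)=1$, then there are at least two of them, and the costs sum to at most $\alpha^{-1}B/b_3^2+\alpha^{-2}\leq1$. If $d_F(v)=0$, take three of them, with degrees $d_1,d_2,d_3$. By Lemma~\ref{lem:moves}, H\"older's inequality and (B), the costs sum to at most
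$$\frac{b_{d_1-1}b_{d_2-1}b_{d_3-1}+B}{\alpha\, b_{d_1}b_{d_2}b_{d_3}}\leq\frac1\alpha\prod_{i=1}^3\frac{(b_{d_i-1}^3+B)^{1/3}}{b_{d_i}}\leq1.$$

In Step~6, every component of $G[F]$ is of one of two kinds. It is either a single vertex adjacent to exactly two pieces, or an edge whose ends are adjacent to one piece each, these two pieces being different. Let $M$ be the multigraph whose vertices are the pieces, with a \emph{short} edge for each component of the first kind and a \emph{long} edge for each component of the second kind. A piece $K$ has degree $d(K)$ in $M$.

Let $U$ be a solution, and let $T$ consist of the edges of $M$ all of whose free vertices lie in $U$. As $G[U]$ is connected, $T$ is a connected spanning subgraph of $M$. If $T$ had a cycle, we could remove from $U$ a free vertex of an edge on that cycle. So $T$ is a spanning tree. Moreover, $U$ contains exactly one free vertex of every long edge outside $T$. Step~6 generates all sets of this form and outputs those that are solutions. This takes polynomial time per set and polynomial space, because spanning trees can be listed with polynomial delay and space~\cite{RT}.

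It remains to show that at most $\Phi(S,F)$ sets are generated. We may assume that $M$ is connected. Give short edges weight $1$ and long edges weight $1/2$. If there are $\ell$ long edges, then the number of generated sets is $2^\ell\tau(M,c)$. We apply Lemma~\ref{lem:trees} with $s_f=3/10$ on short edges and $s_f=1/8$ on long edges. Since $\xi\geq1+\ln\xi$, for every $a>0$ we have
$$a\sqrt{z_uz_v}\geq1+\tfrac12\ln(az_u)+\tfrac12\ln(az_v).$$
With $a=3$, this bounds the factor of a short edge $uv$ in Lemma~\ref{lem:trees} by $\alpha\,\ee^{h_1(z_u)+h_1(z_v)}$. With $a=4$, it bounds twice the factor of a long edge by $\alpha^2\ee^{h_2(z_u)+h_2(z_v)}$. Hence, for any piece $r$,
$$2^\ell\tau(M,c)\leq\alpha^{|F|}\,\ee^{d(r)h(z_r)}\prod_{K\neq r}\frac{\ee^{d(K)h(z_K)}}{\ee z_K}.$$
By (C), we can choose $z_r$ with $h(z_r)\leq0$, and the other $z_K$ so that the factor of $K$ is at most $b_{d(K)}$. The right-hand side is then at most $\Phi(S,F)$. Observation~\ref{obs:tree} completes the proof.\qed
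\end{proof}

\section{General graphs}\label{sec:general}

\begin{theorem}\label{thm:general}
Every graph on $n$ vertices has at most $1.6^n$ minimal connected vertex covers. They can be listed in time $O^*(1.6^n)$ and polynomial space.
\end{theorem}

\begin{proof}
Let $\alpha=1.6$ and $B=1.394$, and let $b_d$ be as in Table~\ref{tab:general}. The table also verifies~(C).

\begin{table}[ht]
\centering
\caption{Weights for $\alpha=1.6$. The last two rows are upper bounds.}\label{tab:general}
\setlength{\tabcolsep}{5pt}
\begin{tabular}{c|ccccccc}
$d$&1&2&3&4&5&6&$\geq7$\\\hline
$b_d$&1&1.11&1.215&1.322&1.374&1.39&1.394\\
$z$&0.6&0.6&0.43&0.35&0.3&0.27&0.264\\
$h(z)$&0.2534&0.2534&0.1167&0.0573&0.0227&0.0033&0\\
$\ee^{d\,h(z)}/(\ee z)$&0.80&1.02&1.2143&1.3219&1.3737&1.3898&1.3935
\end{tabular}
\end{table}

The ratios $b_{d+1}/b_d$ for $d=1,2,\ldots$ are $1.110$, $1.095$, $1.088$, $1.039$, $1.012$, $1.003$, $1,\ldots$ to three decimals, so (A) holds. The first two expressions in (B) are below $0.977$ and $0.981$. The third inequality follows from $2.77<2.86$ for $d=3$, from $3.19<3.69$ for $d=4$, and from $B<(\alpha-1)b_5^3$ for $d\geq5$. So the weight system is admissible.

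Put $t_k=b_{k-1}/\alpha$ for $k\geq1$. Thus $t_1=t_2=0.625$, and
\begin{gather*}
t_3=0.69375,\quad t_4=0.759375,\quad t_5=0.82625,\\
t_6=0.85875,\quad t_7=0.86875,\quad t_k=0.87125\ \text{ for }k\geq8.
\end{gather*}
Suppose that a free vertex has free degree at most $k$, and that one of its free neighbors is then deleted from $F$. By Lemma~\ref{lem:moves}, selecting the vertex at any later point costs at most $t_k$.

The following algorithm executes the first step that applies and recurses. We start it on $(\emptyset,V(G))$.

\medskip\noindent$\textsc{Covers}(S,F)$
\begin{enumerate}
\item If $(S,F)$ is sparse, then call $\textsc{Sparse}(S,F)$.
\end{enumerate}
Otherwise let $w$ be a free vertex of maximum free degree $\Delta\geq2$. Let $u_1,\ldots,u_\Delta$ be its free neighbors, ordered so that their free degrees satisfy $k_1\geq\cdots\geq k_\Delta$. Put $t=t_\Delta$, and let $j\geq0$ be the number of indices $i$ with $t^{k_i-1}<\alpha-1$. These are the indices $1,\ldots,j$.
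\begin{enumerate}
\setcounter{enumi}{1}
\item If $\Delta\leq3$, then branch: discard $w$, or select $w$.
\item If two vertices $u,u'\in\{u_1,\ldots,u_j\}$ are adjacent, then branch:
\begin{itemize}
\item discard $w$;
\item select $w$ and discard $u$;
\item select $w$ and $u$.
\end{itemize}
\item Otherwise branch:
\begin{itemize}
\item discard $w$;
\item for each $i\in\{1,\ldots,j\}$, select $w,u_1,\ldots,u_{i-1}$ and discard $u_i$;
\item select $w,u_1,\ldots,u_j$.
\end{itemize}
\end{enumerate}

In each of Steps 2--4, every solution survives in exactly one branch. By Observation~\ref{obs:tree} and Lemma~\ref{lem:sparse}, it remains to show that the costs sum to at most $1$.

\medskip\noindent{\bf Step 2.}
The costs sum to at most $(t_\Delta^\Delta+b_\Delta)/\alpha$. The numerator is below $1.51$ for $\Delta=2$ and below $1.55$ for $\Delta=3$.

\medskip\noindent{\bf Step 3.}
Let $k=d_F(u)$. In the first branch we delete $w$, select the connected set $\{u,u'\}$, and select the other $\Delta-2$ free neighbors of $w$. In the second we delete $u$, select $\{w,u'\}$, and select the other $k-2$ free neighbors of $u$. By Lemma~\ref{lem:moves}, the three costs sum to at most
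$$\alpha^{-3}B\,(t^{\Delta-2}+t^{k-2})+\alpha^{-2}B.$$
As $\alpha^3/B-\alpha>1.338$, it suffices to show that $t^{\Delta-2}+t^{k-2}\leq1.338$. Recall that $t^{k-1}<0.6$. If $\Delta=4$, this forces $k\geq3$, and the sum is at most $t_4^2+t_4<1.337$. If $\Delta\geq5$, then $t^{\Delta-2}<0.565$ and $t^{k-2}<0.6/t_5<0.727$.

\medskip\noindent{\bf Step 4.}
Discarding $w$ costs at most $\alpha^{-1}\prod_{i=1}^\Delta t_{k_i}$. In the branch that discards $u_i$, we delete $u_i$, select the connected set $\{w,u_1,\ldots,u_{i-1}\}$, and select the remaining free neighbors of $u_i$. There are exactly $k_i-1$ of these, because Step~3 did not apply. So this branch costs at most $\alpha^{-i-1}Bt^{k_i-1}$. The last branch costs at most $\alpha^{-j-1}B$.

Put $g(k)=\max\{0,\alpha-1-t^{k-1}\}$. Since $\sum_{i=1}^j\alpha^{-i}(\alpha-1)=1-\alpha^{-j}$, we have
$$\sum_{i=1}^j\alpha^{-i}t^{k_i-1}+\alpha^{-j}=1-\sum_{i=1}^\Delta\alpha^{-i}g(k_i).$$
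Hence the costs sum to at most $1$ provided that
\begin{equation}\label{eq:star}
\prod_{i=1}^\Delta t_{k_i}\leq\alpha-B+B\sum_{i=1}^\Delta\alpha^{-i}g(k_i).
\end{equation}
We reduce this to the case where all $k_i$ are equal. By the inequality of arithmetic and geometric means, the left-hand side is at most $\frac1\Delta\sum_it_{k_i}^\Delta$. Both $\alpha^{-i}$ and $g(k_i)$ are non-increasing in $i$. So Chebyshev's sum inequality gives
$$B\sum_{i=1}^\Delta\alpha^{-i}g(k_i)\geq\frac{C_\Delta}{\Delta}\sum_{i=1}^\Delta g(k_i),\qquad\text{where }C_\Delta=B\sum_{i=1}^\Delta\alpha^{-i}.$$
Therefore (\ref{eq:star}) follows by averaging, once we know that
\begin{equation}\label{eq:equal}
t_k^\Delta\leq0.206+C_\Delta\max\{0,\,0.6-t_\Delta^{k-1}\}\qquad\text{for }\Delta\geq4,\ 1\leq k\leq\Delta.
\end{equation}
We have $C_4>1.968$, $C_5>2.101$, $C_6>2.184$, and $C_\Delta>2.236$ for $\Delta\geq7$. Table~\ref{tab:star} verifies (\ref{eq:equal}) in all cases. For the unbounded ranges it uses the monotonicity of $t_k$ and the bound $t_\Delta\leq0.87125$.\qed
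\end{proof}

\begin{table}[ht]
\centering
\caption{Upper bounds on the left-hand side and lower bounds on the right-hand side of~(\ref{eq:equal}).}\label{tab:star}
\setlength{\tabcolsep}{6pt}
\begin{tabular}{cc|cc||cc|cc}
$\Delta$&$k$&left&right&$\Delta$&$k$&left&right\\\hline
4&$\leq2$&0.153&0.206&$\geq6$&$\leq4$&0.192&0.206\\
4&3&0.232&0.251&6&5&0.319&0.328\\
4&4&0.333&0.525&6&6&0.402&0.496\\
5&$\leq3$&0.161&0.206&7&5&0.263&0.273\\
5&4&0.253&0.281&$\geq8$&5&0.218&0.259\\
5&5&0.386&0.487&$\geq7$&$\geq6$&0.382&0.425
\end{tabular}
\end{table}

\section{Graphs without adjacent vertices of degree at least 3}\label{sec:subdivided}

This class contains the graphs of Proposition~\ref{prop:lower}. More generally, it contains every graph obtained from a multigraph by subdividing each edge at least once. Here a single branching rule suffices, and we can take $B$ as large as $\alpha$.

\begin{theorem}\label{thm:subdivided}
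An $n$-vertex graph in which no two vertices of degree at least $3$ are adjacent has at most $1.58^n$ minimal connected vertex covers. They can be listed in time $O^*(1.58^n)$ and polynomial space.
\end{theorem}

\begin{proof}
Let $\alpha=B=1.58$, $b_0=b_1=1$, and $b_d=\alpha-\alpha^{-d}$ for $d\geq2$. The sequence $b_1,b_2,\ldots$ is increasing and concave, so (A) holds. The first two expressions in (B) are below $0.973$ and $0.969$. The third inequality follows from $3.23<3.68$ for $d=3$, from $3.92<4.51$ for $d=4$, and from $B<(\alpha-1)b_5^3$ for $d\geq5$. Table~\ref{tab:subdivided} verifies (C).

\begin{table}[ht]
\centering
\caption{Weights for $\alpha=1.58$. The values of $b_d$ are lower bounds, and the last two rows are upper bounds.}\label{tab:subdivided}
\small
\setlength{\tabcolsep}{2pt}
\begin{tabular}{c|cccccccccc}
$d$&1&2&3&4&5&6&7&8&9&$\geq10$\\\hline
$b_d$&1&1.179&1.326&1.419&1.478&1.515&1.539&1.554&1.563&1.569\\
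$z$&0.6&0.6&0.4&0.3&0.3&0.3&0.3&0.3&0.25&0.235\\
$h(z)$&0.2597&0.2597&0.1003&0.029&0.029&0.029&0.029&0.029&0.0064&0\\
$\ee^{d\,h(z)}/(\ee z)$&0.80&1.031&1.243&1.378&1.418&1.460&1.503&1.547&1.559&1.566
\end{tabular}
\end{table}

As long as the instance is not sparse, take a free vertex $w$ of maximum free degree $\Delta\geq2$ and branch: select $w$, or discard $w$. Every free neighbor of $w$ has free degree at most $2$. For $\Delta=2$ this holds by the choice of $w$, and for $\Delta\geq3$ it holds by the assumption on the graph. So, once $w$ is deleted, selecting such a neighbor costs at most $\alpha^{-1}$. The two costs sum to at most $(b_\Delta+\alpha^{-\Delta})/\alpha=1$, and the step is safe. Lemma~\ref{lem:sparse} and Observation~\ref{obs:tree} give the result.\qed
\end{proof}

By Proposition~\ref{prop:lower}, the base $1.58$ cannot be replaced by any number below $1.5782$.

\section{Conclusions}

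For large $n$, the maximum number of minimal connected vertex covers of an $n$-vertex graph lies between $1.5782^n$ and $1.6^n$. In particular, its base is strictly below the golden ratio.

Golovach, Heggernes and Kratsch~\cite{GHK} asked whether a family of connected graphs can have polynomially many minimal vertex covers but exponentially many minimal connected vertex covers. The next proposition shows that the second number is then at most $n^{O(\log n)}$. The idea that small induced matchings leave few vertices to add for connectivity also appears in the work of Chiarelli et al.~\cite{CHJMP}.

\begin{proposition}
A connected graph with $n\geq2$ vertices and $q$ minimal vertex covers has at most $q\,(n+1)^{2\log_2q}$ minimal connected vertex covers.
\end{proposition}

\begin{proof}
Let $U$ be a minimal connected vertex cover, and let $S\subseteq U$ be a minimal vertex cover. The set $Z=U\setminus S$ is independent. It suffices to show that $|Z|\leq2\log_2q$.

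Fix $r\in S$, and let $\delta(v)$ be the distance from $r$ to $v$ in $G[U]$. By minimality, each $v\in Z$ is a cut vertex of $G[U]$. So $v$ has a neighbor $y_v\in S$ in a component $C_v$ of $G[U\setminus\{v\}]$ that does not contain $r$. We have $\delta(y_v)=\delta(v)+1$, and $\delta(u)>\delta(v)$ for all $u\in C_v$.

Let $u,v\in Z$ be distinct. If $y_u$ and $y_v$ were equal or adjacent, then $u\in C_v$ and $v\in C_u$, which is impossible. If $u$ is adjacent to $y_v$, then $u\in C_v$. Since $u$ is not adjacent to $v$, we then have $\delta(u)=\delta(v)+2$. Hence the edges $vy_v$ with $\delta(v)\equiv0,1\pmod 4$ form an induced matching, and so do those with $\delta(v)\equiv2,3\pmod4$. A graph with an induced matching of $k$ edges has at least $2^k$ maximal independent sets, and so at least $2^k$ minimal vertex covers. Each of the two matchings therefore has at most $\log_2q$ edges.\qed
\end{proof}

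The main open problem is the exact base. The gap between Theorems~\ref{thm:general} and~\ref{thm:subdivided} comes entirely from branching around adjacent vertices of degree at least $3$, and we know no construction that profits from such adjacencies. Does the bound $1.58^n$ hold for all graphs?

\begin{thebibliography}{99}

\bibitem{CHJMP}
N. Chiarelli, T.R. Hartinger, M. Johnson, M. Milani\v{c}, D. Paulusma: Minimum connected transversals in graphs: new hardness results and tractable cases using the price of connectivity. Theor. Comput. Sci. 705, 75--83 (2018)

\bibitem{CS}
P. Csikv\'ari, B. Szegedy: On Sidorenko's conjecture for determinants and Gaussian Markov random fields. arXiv:1801.08425

\bibitem{ES}
P. Erd\H{o}s, H. Sachs: Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl. Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe 12, 251--257 (1963)

\bibitem{FK}
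F.V. Fomin, D. Kratsch: Exact Exponential Algorithms. Springer (2010)

\bibitem{Gaspers}
S. Gaspers: Monotone local search with sample-dependent running times. arXiv:2611.01774 (2026)

\bibitem{GHK}
P.A. Golovach, P. Heggernes, D. Kratsch: Enumeration and maximum number of minimal connected vertex covers in graphs. Eur. J. Comb. 68, 132--147 (2018). arXiv:1602.07504

\bibitem{KKMMO}
Y. Kobayashi, K. Kurita, K. Mann, Y. Matsui, H. Ono: Enumerating minimal vertex covers and dominating sets with capacity and/or connectivity constraints. arXiv:2308.16426

\bibitem{Lyons}
R. Lyons: Asymptotic enumeration of spanning trees. Comb. Probab. Comput. 14, 491--522 (2005)

\bibitem{McKay}
B.D. McKay: Spanning trees in regular graphs. Eur. J. Comb. 4, 149--160 (1983)

\bibitem{MM}
J.W. Moon, L. Moser: On cliques in graphs. Israel J. Math. 3, 23--28 (1965)

\bibitem{RT}
R.C. Read, R.E. Tarjan: Bounds on backtrack algorithms for listing cycles, paths, and spanning trees. Networks 5, 237--252 (1975)

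\bibitem{Ryland}
Ryland: Master's thesis on lower bounds for the number of minimal connected vertex covers. University of Bergen (2017). Cited from memory.

\bibitem{Wingsternes}
Wingsternes: Master's thesis on upper bounds for the number of minimal connected vertex covers. University of Bergen (2018). Cited from memory.

\end{thebibliography}

\end{document}
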